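# Strongly overlapping nonlinear resonances and the law of quantum transitions at the separatrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum pendulum with slowly modulated amplitude, which is a chain of strongly overlapping nonlinear resonances, is considered. It is proved that one passage through the separatrix changes the number of a Mathieu level by $k$ with probability $J_k^2$, where $J_k$ is an explicit $q$-Bessel function. The error is a power of Planck's constant. The law joins the quantum adiabatic regime to the classical jump of the action. It follows that the criterion $\lambda K\ge1$ is not sufficient for the mixing of levels. In the range considered, levels mix if and only if $K=O(\sqrt\Lambda)$, where $K$ is the classical coefficient of stochasticity and $\Lambda$ is the quasi-classical parameter.

## I. Introduction

A classical nonlinear oscillator becomes stochastic when neighbouring resonances overlap [1]. Quantum resonances were examined in [2], and a resonance holding less than one level is known to drop out of the criterion [3]. Ugulava, Chotorlishvili and Nickoladze [4] proposed the quantum criterion $\lambda K\ge1$, in which $\lambda$ is an average over a Mathieu function. They also suggested that slow motion through the branching points of the Mathieu characteristics makes the occupied level unpredictable (see also [5]). Both proposals are qualitative. With what probability does the level actually change? Does $\lambda K\ge1$ guarantee that it changes? How does the classical answer emerge?

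We answer these questions for strong overlap. Consider the universal Hamiltonian with modulated amplitude,

$$H=\tfrac12\omega'(\Delta I)^2+U(\Omega t)\cos\alpha,\qquad \Delta I=-i\hbar\,\partial_\alpha .\tag{1}$$

Here $U(\tau)$ is smooth, positive, even and $2\pi$-periodic, and $U_\tau>0$ for $0<\tau<\pi$. Its Fourier series turns (1) into a sum of resonances $\cos(\alpha-k\Omega t)$. The example $U_0-U_1\cos\tau$ is the modulation proposed in [4].

The Mathieu functions form four symmetry classes, which (1) does not couple. We fix a class, that is, a Neumann or Dirichlet condition at each end of $[0,\pi]$. Put $a=1$ for functions even about the potential maximum $\alpha=0$, and $a=3$ for odd ones. Let $\phi_n(\tau)$ be the real normalized eigenfunctions of the class, in order of increasing energy.

Suppose that level $n$ meets the separatrix $E=U$ at $\tau_*\in[\tau_0,\pi-\tau_0]$, with $\tau_0>0$ fixed. Evaluating $U$ and $U_\tau$ at $\tau_*$, define

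$$K=\frac{\sqrt{\omega'U}}{\Omega},\qquad \Lambda=\frac{U}{\omega'\hbar^2},\qquad b=\frac{4U_\tau}{U}\frac{\sqrt\Lambda}{K},\qquad q=e^{-\pi/b}.\tag{2}$$

With $(x;Q)_\infty=\prod_{l\ge0}(1-xQ^l)$, define real numbers $J_k$ by

$$\sum_{k\in\mathbb Z}J_ke^{ik\varphi}=\frac{(q^ae^{-i\varphi};q^4)_\infty}{(q^ae^{i\varphi};q^4)_\infty}=e^{i\Xi(\varphi)},\qquad \Xi(\varphi)=\sum_{m\ge1}\frac2m\frac{q^{am}}{1-q^{4m}}\sin m\varphi .\tag{3}$$

Thus $\sum J_k^2=1$. Up to the factor $q^{2k}$, $J_k$ is the Hahn–Exton function of order $k$, argument $q^{a-2}$ and base $q^4$ [6].

**Theorem.** *There is $c>0$ with the following property. Let $\Lambda$ be large and $K\ge\Lambda^{1/2-c}$. If $\psi=\phi_n(0)$ at $\tau=0$, then at $\tau=\pi$, for some real phases $\theta_k$,*

$$\Big\|\psi-\sum_{k\ge-n}e^{i\theta_k}J_k\,\phi_{n+k}(\pi)\Big\|\le C\Lambda^{-c}.\tag{4}$$

*The constant $C$ depends only on $\tau_0$ and the shape of $U$. For the half-period in which $U$ decreases, (4) holds with $J_{-k}$ in place of $J_k$.*

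Quantum motion near a separatrix was studied by Cary, Rusu and Skodje [7]. The order of magnitude $b\sim1$ of the crossover follows from comparing the classical jump of the action with $\hbar$, and we do not claim it as new. The closest recent work is that of Stabel and Anglin [8]. They treat lattices of narrowly avoided crossings as independent Landau–Zener events. Within one class of (1) there are no such crossings, and many levels take part at once. Distributions involving $q$-products occur in a different, exactly solvable Landau–Zener model [9]. To our knowledge, the law (3)–(4) has not been obtained before.

The proof borrows two ideas. Far from the separatrix we use a velocity field of the kind introduced for shortcuts to adiabaticity [10]. Near it we reduce the problem to a difference equation, as Fedotov did for a shrinking square well by the Sommerfeld–Malyuzhinets method [11].

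## II. Modulated universal Hamiltonian. Classical consideration

Choose units in which $U(\tau_*)=1$ and $\omega'U(\tau_*)=1$, and measure energy from the separatrix. The Schrödinger equation becomes

$$ih\,\partial_t\psi=H\psi,\qquad H=-\tfrac12h^2\partial_\alpha^2+V,\qquad V=-U(\tau)(1-\cos\alpha),\qquad\tau=\tau_*+\epsilon t .\tag{5}$$

Here $h=\Lambda^{-1/2}$ and $\epsilon=1/K$. With $\nu=\epsilon/h$ we have $b=4\nu U_\tau(\tau_*)$.

We first recall the classical result [12]. The action is conserved adiabatically except at the separatrix. There, in units of the level number, it jumps by

$$k_{\rm cl}=-\frac b{2\pi}\ln\Big(2\sin\frac\varphi2\Big),\tag{6}$$

where the phase $\varphi$ is uniformly distributed in $(0,2\pi)$. Hence $\langle k_{\rm cl}^2\rangle=b^2/48$. Formula (6) is used only for comparison.

We now fix the conventions for estimates. Put

$$L=\ln(1/h),\qquad R=h^{-\delta},\qquad M=R^{1/10},\qquad N=L+\nu,$$

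and assume $\nu\le h^{-\delta'}$. In the proof, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CN^CY$. For wave functions they refer to the norm of $L^2(0,\pi)$. "Negligible" means $O(h^{10})$.

The number $\delta$ is so small that all errors of the form $h^{1/2}R^C$ below are less than $R^{-2}$. Then $\delta'$ is chosen so small that the finitely many powers of $N$ that occur are less than $R^{1/100}$.

Let $p^2=2(E-V)$ and $\mu=(\alpha^2+|E|)^{1/2}$. Let $\alpha_0$ be the turning point if $E<0$, and $\alpha_0=0$ if $E>0$. The *outer zone* is

$$hR\le|E|\le C,\qquad E+2U\ge1/C .$$

In this zone define the time of flight, a transport operator and the orbit average:

$$s=\int_{\alpha_0}^\alpha\frac{d\alpha}p,\qquad \mathcal Ig=\frac1p\int_{\alpha_0}^\alpha\frac{g\,d\alpha}p,\qquad \ell=\mathcal I1=\frac sp,\qquad \bar g=\frac{(\mathcal Ig)(\pi)}{\ell(\pi)}.\tag{7}$$

Write $g\in\mathcal S^j$ if $|\partial_\alpha^l\partial_E^k\partial_\tau^i g|\lesssim\mu^{j-l}|E|^{-k-i}$ for all $l,k,i$. Then

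$$g\in\mathcal S^0\ \Longrightarrow\ \mathcal Ig\in\mathcal S^{-1},\qquad p\,(p\,\mathcal Ig)'=g .\tag{8}$$

For $E>0$, and for $\alpha\ge2\alpha_0$ when $E<0$, this follows from $p\asymp\mu$ and $\int d\alpha/\mu\le CL$. Near a turning point put $x=\alpha/\alpha_0$, where $\alpha_0\asymp|E|^{1/2}$. For $1/4\le x\le\min(3,\pi/\alpha_0)$ we have $p^2=|E|(x-1)k(x)$. The function $k$ is bounded below and stays bounded under $\partial_x$, $E\partial_E$ and $\partial_\tau$. Then

$$\mathcal Ig=\frac{\alpha_0}{|E|\sqrt{k(x)}}\int_0^1\big(gk^{-1/2}\big)\big(1+\theta(x-1)\big)\frac{d\theta}{\sqrt\theta}.$$

This continues $\mathcal Ig$ smoothly to $x<1$ and proves (8) there.

For $E<0$ we include in $\mathcal I$ a smooth factor equal to $0$ for $x\le1/3$ and to $1$ for $x\ge1/2$. The equation in (8) then holds for $\alpha\ge\alpha_0/2$, with a discrepancy $\lesssim1$ elsewhere. If $g$ is even about $0$ and $\pi$, then $\mathcal I(g-\bar g)$ is odd about both points.

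The velocity field and its potential are

$$g_1=\partial_\tau V,\qquad v=\mathcal I(g_1-\bar g_1)\in\mathcal S^{-1},\qquad f=\int_\pi^\alpha v\,d\alpha\in\mathcal S^0 .\tag{9}$$

Both $v$ and $f$ vanish at $\tau=0$ and $\tau=\pi$.

Suppose in addition that $|E|+|\tau-\tau_*|\le hR^2$. The logarithmic expansion of the complete elliptic integral gives

$$2s(\pi)=\ln(32/|E|)+O(hR^2).\tag{10}$$

For $v_0=\tan(\alpha/4)$ one checks that $p(pv_0)'=U(1-\cos\alpha)+2Ev_0'$. Hence, for $\alpha\ge\alpha_0/2$,

$$\mathcal I(1-\cos\alpha)=v_0+O(hR^2/\mu).$$

The average of $1-\cos\alpha$ is therefore $2/s(\pi)+O(hR^2)$. Since $(s^2/2)'=\ell$, integration of (9) gives, for $\alpha\ge\alpha_0/2$,

$$\nu f=F+\tfrac12\kappa s^2+{\rm const}+O(hR^2),\qquad F=b\ln\cos\frac\alpha4,\qquad\kappa=\frac b{2s(\pi)}.\tag{11}$$

## III. Quantum-mechanical consideration

### A. The stationary equation in the outer zone

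Let $u$ be real and satisfy the boundary condition at $0$. Put $Z=(H-E)u$. For a smooth function $v$ define

$$G_vu=vu'-\tfrac12v'u,\qquad \mathcal Q=v(h^2u'^2+p^2u^2)-h^2v'uu'+\tfrac12h^2v''u^2 .$$

Differentiation gives

$$\tfrac12\mathcal Q'=\big[p(pv)'+\tfrac14h^2v'''\big]u^2-2Z\,G_vu,\tag{12}$$

$$(H-E)G_vu=\big[p(pv)'+\tfrac14h^2v'''\big]u\qquad\text{if }Z=0 .\tag{13}$$

Write $\|u\|_1=\|u\|+\|hu'/\mu\|$ and $\rho(u)=|u(\pi)|+h|u'(\pi)|$. Multiplying $(H-E)u=Z$ by $u/\mu^2$ and integrating, we get

$$\|u\|_1\le C\big(\|u\|+\|Z\|/|E|+\rho(u)\big).\tag{14}$$

The last term is absent if $u$ also satisfies the condition at $\pi$.

For $E<0$ and a cutoff $\xi$ supported under the barrier,

$$\tfrac12h^2\|(\xi u)'\|^2+\int(V-E)\xi^2u^2\,d\alpha=\langle\xi u,\xi Z\rangle+\tfrac12h^2\|\xi'u\|^2 .$$

One cutoff shows that the norm of $u$ on $[0,\alpha_0/2]$ is at most $C(\|Z\|+h\|u\|)/|E|$. For an eigenfunction $\phi$, use nested cutoffs varying on the scale $\alpha_0R^{-1/2}$. Each gains a factor $ChR^{3/4}/|E|\le CR^{-1/4}$. Therefore

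$$\phi\text{ and }h\phi'\text{ are negligible on }\ \alpha\le\alpha_0(1-R^{-1/2}).\tag{15}$$

Integrate (12) with $v=\ell$. We have $\mathcal Q(0)=0$, $|\ell'''|\lesssim E^{-2}$ and $\|G_\ell u\|\lesssim\|u\|_1/h$. Hence

$$\|u\|^2\lesssim\rho(u)^2+h^{-1}\|Z\|\,\|u\|_1+E^{-2}\big(h^2\|u\|^2+\|Z\|^2\big).$$

Since $h/|E|\le1/R$, this and (14) give the basic estimate

$$\|u\|_1\lesssim\rho(u)+h^{-1}\|(H-E)u\|.\tag{16}$$

It extends to complex $u$ by linearity. For an eigenfunction the same integration gives

$$\|\phi\|^2=\tfrac12\ell(\pi)\,\big(h^2\phi'^2+p^2\phi^2\big)(\pi)\,\big[1+O(R^{-2})\big].\tag{17}$$

Next, let $u$ satisfy both boundary conditions and be orthogonal to the eigenfunction $\phi$ of energy $E$. Subtracting a multiple of $\phi$ makes $\rho$ vanish and does not decrease the norm. So (16) and (14) yield

$$\|u\|_1\lesssim h^{-1}\|(H-E)u\|.\tag{18}$$

Finally, let $g\in\mathcal S^0$ be even about $0$ and $\pi$, and let $\tilde v=\mathcal I(g-\bar g)$. Then $G_{\tilde v}\phi$ satisfies both boundary conditions. By (8), (13) and (15),

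$$(H-E)G_{\tilde v}\phi=(g-\bar g)\phi+O(h^2/E^2).\tag{19}$$

### B. Motion far from the separatrix

Consider a level $\phi,E$ whose energy is small at $\tau_*$. The number $E+2U$ is an eigenvalue of $-\frac12h^2\partial_\alpha^2+U(1+\cos\alpha)$. By the minimax principle it stays between two positive constants. Thus the level is in the outer zone whenever $|E|\ge hR$. Also, $E$ decreases as $U$ grows.

In this part $\partial_\tau\phi$ and the dot denote derivatives along the level. Add the equation $(H-E)\partial_\tau\phi=(\dot E-g_1)\phi$ to (19) with $g=g_1$. Projecting on $\phi$, and then using (18), we obtain

$$\dot E=\bar g_1+O(h^2/E^2),\qquad \partial_\tau\phi+G_v\phi=c_1\phi+r,\qquad\|r\|_1\lesssim h/E^2 .\tag{20}$$

Here $c_1=-\langle\phi,v'\phi\rangle=O(1/|E|)$.

Every term of (20) carries the factor $U_\tau$, and the average of $1-\cos\alpha$ is at least $1/(CL)$. Hence $|dE/dU|\gtrsim1$. Let $\tau_1$ satisfy $|\tau_1-\tau_*|\le\tau_0/4$ and $|E(\tau_1)|\ge hR$. Let $\tau_e=0$ if $E(\tau_1)>0$, and $\tau_e=\pi$ otherwise. On the interval between $\tau_1$ and $\tau_e$,

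$$\int E^{-2}d\tau\lesssim(hR)^{-1}.\tag{21}$$

Indeed, $d\tau\lesssim|dE|$ for $|\tau-\tau_*|\le\tau_0/2$, and $|E|\gtrsim1$ on the rest of the interval.

With $\mathcal D=\partial_\tau+v\partial_\alpha$ we have

$$e^{-i\nu f}(ih\partial_t-H+E)e^{i\nu f}=-(H-E)+ih\epsilon\big(\mathcal D+\tfrac12v'\big)-\epsilon^2\big(\dot f+\tfrac12v^2\big).\tag{22}$$

By (20), this operator sends $\phi$ to $h\epsilon(ic_1+g_2)\phi+O(\epsilon h^2/E^2)$, where

$$g_2=iv'-\nu\big(\partial_\tau f+\bar g_1\partial_Ef+\tfrac12v^2\big),\qquad|E|\,g_2\in\mathcal S^0 .$$

Here $\partial_\tau f$ is taken at fixed $E$. Put $v_2=\mathcal I(g_2-\bar g_2)$ and $\phi_2=h\epsilon\,G_{v_2}\phi$. By (19), the term $-(H-E)\phi_2$ cancels $h\epsilon(g_2-\bar g_2)\phi$ up to $O(\epsilon h^2/E^2)$.

To estimate the other terms containing $\phi_2$, note that

$$\mathcal D\phi=(c_1+\tfrac12v')\phi+r,\qquad\mathcal D\phi'=(c_1-\tfrac12v')\phi'+\tfrac12v''\phi+r'.$$

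Moreover $|E|v_2\in\mathcal S^{-1}$, and applying $\mathcal D$ to $v_2$ or $v_2'$ costs a factor $1/|E|$. Together with (14) and (20), this gives

$$\|\phi_2\|\lesssim h/|E|,\qquad\|\mathcal D\phi_2\|\lesssim h/E^2 .$$

Consequently $u=e^{i\nu f}(\phi+\phi_2)$ satisfies both boundary conditions, and

$$(ih\partial_t-H+z)u=O(\epsilon h^2/E^2),\qquad z=E-h\epsilon(ic_1+\bar g_2).$$

By (21), the time integral of the right side, divided by $h$, is $O(1/R)$.

Remove $z$ by multiplying $u$ by a scalar $A(t)$ with $ih\,dA/dt=zA$. The relative change of $\|Au\|$ is then $O(1/R)$, because $H$ is self-adjoint. Since $\|u\|=1+O(1/R)$, the modulus of $A$ is constant to the same accuracy. Duhamel's formula now shows that the exact evolution connects

$$\phi(\tau_e)\quad\longleftrightarrow\quad e^{i\theta}e^{i\nu f}\phi(\tau_1)+O(1/R)\tag{23}$$

for some real $\theta$. No negative power of $\nu$ has entered this estimate.

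### C. Levels near the separatrix

Let $E=h\eta$, with $|\eta|\le10R$ and $|U-1|\le hRL$. Put $z_a=a/4+i\eta/2$. The even ($a=1$) or odd ($a=3$) solution of $w_{xx}+(x^2+2\eta)w=0$ is given by Euler's integral for Kummer's function [13]:

$$w=\frac{e^{\pi\eta/4}x^{(a-1)/2}}{2|\Gamma(z_a)|}\int_{-\infty}^\infty\frac{\exp\frac i2\big(x^2\tanh\frac\sigma2+\eta\sigma\big)}{(2\cosh\frac\sigma2)^{a/2}}\,d\sigma .\tag{24}$$

For $x\ge R^2$, the large-argument formula for that function and the Liouville–Green error bound [13] give

$$\big(x^{1/2}w,\ x^{-1/2}w_x\big)=(\cos\varpi,\,-\sin\varpi)+O(R^2/x^2),\qquad \varpi=\frac{x^2}2+\eta\ln x-\frac{\pi a}8-\arg\Gamma(z_a).\tag{25}$$

For $\eta>0$, move the contour in (24) to ${\rm Im}\,\sigma=\pi-1/R$, where ${\rm Im}\tanh(\sigma/2)>0$. For $\eta\le0$, keep it real. Stirling's formula then gives

$$|\partial_\eta^kw|+|\partial_\eta^kw_x|\le C_kR^C(1+x)^2,$$

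with the exponent $C$ independent of $k$. Combined with (25), this implies $|w|+|w_x|/(1+x)\le R^C(1+x)^{-1/2}$ for all $x\ge0$.

Now make the Liouville substitution

$$y_\eta=h^{-1/4}(\zeta')^{-1/2}\,w\big(\zeta/\sqrt h\big),\qquad\zeta=4U^{1/4}\sin\frac\alpha4-h\eta\,\frac{\ln\cos(\alpha/4)}{4\sin(\alpha/4)}.\tag{26}$$

The function $\zeta$ is odd, so $y_\eta$ satisfies the boundary condition at $0$. Expansion to first order in $h\eta$ shows that $\zeta'^2(\zeta^2+2h\eta)=p^2+O(h^2R^2)$. Therefore

$$\|y_\eta\|+\|hy_\eta'\|\le R^C,\qquad(H-h\eta)y_\eta=O(h^2R^C).\tag{27}$$

We also have $|\partial_\eta^ky_\eta|\le C_kh^{-C}$, with $C$ independent of $k$. Indeed $\partial_\eta x=O(\sqrt h)$, and by the equation for $w$ each further $x$-derivative costs at most $Ch^{-1/2}$.

At $\alpha=\pi$, formula (25) gives

$$\Big(\sqrt2\,y_\eta,\ \frac{hy_\eta'}{\sqrt2}\Big)=(\cos\vartheta,\,-\sin\vartheta)+O(hR^C),$$

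$$\vartheta=\frac4h+\frac{2(U-1)}h+\eta\ln\frac4{\sqrt h}-\frac{\pi a}8-\arg\Gamma(z_a).\tag{28}$$

Let $u$ be an exact real solution of $(H-h\eta)u=0$ satisfying the condition at $0$. Let $\hat\vartheta$ be its angle at $\pi$, defined as in (28).

Identity (12) with $v=\alpha$ gives $\int p^2u^2\le C\rho^2$. Hence $\|hu'\|\le C\rho$ and $\|\alpha u\|^2\le C\rho^2+ChR\|u\|^2$. The identity $\|u\|^2=\pi u(\pi)^2-2\int\alpha uu'$ then yields $\|u\|^2\le CR\rho^2/h$. Green's formula for $u$ and $y_\eta$, with (27), now shows that

$$\sin(\hat\vartheta-\vartheta)=O(h^{1/2}R^C).$$

By continuity, $\hat\vartheta-\vartheta$ stays near one fixed multiple of $\pi$. By Sturm's theory, consecutive eigenvalues correspond to values of $\hat\vartheta$ that differ by $\pi$. Since $E_n=0$ at $U=1$, the eigenvalue $E_{n+k}=h\eta$ satisfies

$$\Theta(\eta)+\frac{4(U-1)}h=2\pi k+O(h^{1/2}R^C),\qquad\Theta(\eta)=\Theta_0+\eta\ln\frac{16}h-2\arg\Gamma(z_a).\tag{29}$$

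Here $\Theta_0=O(h^{1/2}R^C)$ is congruent modulo $2\pi$ to $8/h-\pi a/4$, plus $\pi$ if the condition at $\pi$ is Dirichlet. Quantization rules of this type are well known [14].

Stirling's formula gives

$$L/2\le\Theta'\le L+C,\qquad\Theta'=\ln\frac{32}{h|\eta|}+O(\eta^{-2}),\qquad|\Theta^{(j)}|\le C_j(1+|\eta|)^{1-j}\quad(j\ge2).\tag{30}$$

We can now settle the very slow case $\nu<h^{\delta'}$. Use the preceding results with $R=h^{-\delta'/2}$, which is allowed because $N\le L+1$. Formula (23) applies outside a $\tau$-interval of length at most $ChRL$, and $e^{i\nu f}=1+O(\nu)$.

Inside this interval the gap is $\Delta\ge h/(CL)$, by (29). The usual adiabatic estimate [15] bounds the error there by

$$Ch\epsilon\big(\Delta^{-2}+hRL\,\Delta^{-3}\big)\lesssim\nu R .$$

Thus the level is preserved up to $O(h^{\delta'/2})$. Since $q$ is negligible, this is (4).

### D. Passage through the separatrix

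From now on $h^{\delta'}\le\nu\le h^{-\delta'}$, we return to $R=h^{-\delta}$, and $N=L+\nu+1/\nu$. Let $|t|\le T=3RL/b$, so that $4(U-1)/h=bt+O(hR^C)$.

From (26), $\partial_ty_\eta=\frac b4\tan(\alpha/4)\,hy_\eta'+O(hR^C)$. The main term is cancelled by the phase $F$ of (11), because $F'=-\frac b4\tan(\alpha/4)$. Hence

$$u_\eta=e^{iF-i\eta t}y_\eta\qquad\text{satisfies}\qquad(ih\partial_t-H)u_\eta=O(h^2R^C).\tag{31}$$

This function obeys the condition at $0$. Its defect at $\pi$ is $u_\eta(\pi)$ or $hu_\eta'(\pi)$, according to the class. By (28), the defect equals a constant times

$$e^{-i\eta t}\sin\tfrac12\big(\Theta(\eta)+bt\big)+O(hR^C).\tag{32}$$

We superpose the $u_\eta$ with weight $e^{-i\Phi(\eta)}$. Split the sine into two exponentials and replace $\eta$ by $\eta+b$ in the first. The two contributions cancel if

$$\Phi(\eta+b)-\Phi(\eta)=\tfrac12\big[\Theta(\eta+b)+\Theta(\eta)\big].\tag{33}$$

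To solve (33), put

$$\Phi_0=\frac1b\int_0^\eta\Theta\,d\eta+\frac b{12}\Theta',\qquad\mathcal T(\eta)=\tfrac12\big[\Theta(\eta+b)+\Theta(\eta)\big]-\Phi_0(\eta+b)+\Phi_0(\eta).$$

The Euler–Maclaurin formula and (30) give $\mathcal T=O\big((1+|\eta|)^{-3}\big)$, and the same bound for its derivatives. Therefore

$$\Phi=\Phi_0-\sum_{l\ge0}\mathcal T(\eta+lb)\tag{34}$$

solves (33), and $\Phi-\Phi_0$ and its derivatives are $O(1)$.

The sum over all integers $l$ can be computed. Gauss's integral for $\Gamma'/\Gamma$ gives

$$\Theta''(\eta)=-2\int_0^\infty\frac{\omega e^{-a\omega/2}}{1-e^{-2\omega}}\sin\omega\eta\;d\omega .$$

Linear terms of $\Theta$ do not contribute to $\mathcal T$, so

$$\mathcal T(\eta)={\rm Im}\int_0^\infty\frac{2e^{-a\omega/2}\,\mathfrak m(\omega)}{\omega(1-e^{-2\omega})}e^{i\omega\eta}d\omega,\qquad\mathfrak m=\frac{1+e^{ib\omega}}2-(e^{ib\omega}-1)\Big(\frac1{ib\omega}+\frac{ib\omega}{12}\Big).$$

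The factor $\mathfrak m$ vanishes to fourth order at $\omega=0$ and equals $1$ at $\omega=2\pi m/b$, $m\ge1$. Poisson's formula gives

$$\sum_{l\in\mathbb Z}\mathcal T(\eta+lb)=\Xi(2\pi\eta/b),$$

with $\Xi$ as in (3). Consequently

$$e^{-i\Phi}=e^{-i\Phi_0}\times\begin{cases}1+O(R^{-2}),&\eta\ge R,\\[2pt] \sum_kJ_ke^{2\pi ik\eta/b}+O(R^{-2}),&\eta\le-R.\end{cases}\tag{35}$$

Define $\eta_k(t)$ by $\Theta(\eta_k)+bt=2\pi k$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put

$$\Psi(t)=\int\chi\Big(\frac{\eta-\eta_0(t)}M\Big)e^{-i\Phi(\eta)}u_\eta\,d\eta .\tag{36}$$

For $|\eta-\eta_0|\ge M/2$ we have $|\Phi'+t|\gtrsim M$, while the higher derivatives of $\Phi$ are $O(1)$. Repeated integration by parts makes any smoothly cut-off contribution of this region negligible.

This applies to the term produced by the time derivative of $\chi$. It also applies to the difference of the two shifted windows that remains after using (33) in (32). Therefore $(ih\partial_t-H)\Psi=O(h^2R^C)$, and the defect $d(t)$ of $\Psi$ at $\pi$ is $O(hR^C)$. Direct differentiation gives $\partial_td=O(R^C)$.

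Subtract $d(t)\beta\big((\pi-\alpha)/h\big)$ from $\Psi$, with a fixed compactly supported profile $\beta$ that removes the defect. This adds $O(h^{3/2}R^C)$ to the residual. By Duhamel's formula, $\Psi$ differs from an exact solution by $O(h^{1/2}R^C)$ for $|t|\le T$.

### E. Joining the two solutions

Let $t=\pm T$ and $|k|\le M^{1/2}$. Then $2R\le|\eta_k|\le7R$, and $\eta_k$ is positive at $t=-T$ and negative at $t=T$. Put

$$\Psi_k=\int\chi\Big(\frac{\eta-\eta_k}M\Big)e^{-i\Phi_0+2\pi ik\eta/b}\,u_\eta\,d\eta .$$

On the support of the integrand, $\|y_\eta\|\lesssim1$ by (16). All derivatives of $\Xi$ are $O(1)$, so $|J_k|\lesssim(1+|k|)^{-j}$ for every fixed $j$. Moving the centre of the window from $\eta_0$ to $\eta_k$ makes a negligible change, again by integration by parts. Thus (35) gives

$$\Psi(-T)=\Psi_0(-T)+O(R^{-1}),\qquad\Psi(T)=\sum_{|k|\le M^{1/2}}J_k\Psi_k(T)+O(R^{-1}).\tag{37}$$

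It remains to identify $\Psi_k$. Let $E=E_{n+k}$, which equals $h\eta_k+O(h^{3/2}R^C)$ by (29). Let $\hat\phi$ be the multiple of $\phi_{n+k}$ whose data at $\pi$ agree with those of $y_{\eta_k}$ up to $O(hR^C)$. By (17),

$$\|\hat\phi\|^2=\tfrac12s(\pi)\big[1+O(R^{-2})\big].$$

For $|\sigma|\le2M$ put $A=\cos\sigma s$ and $B=p^{-1}\sin\sigma s$. These are smooth at the turning point, since $A$ and $B/\ell$ are entire functions of $s^2\in\mathcal S^0$. They obey $A'=-\sigma B$ and $p(pB)'=\sigma A$. Hence

$$(H-E-h\sigma)\big(A\hat\phi+Bh\hat\phi'\big)=-\tfrac12h^2\big(A''\hat\phi+B''h\hat\phi'\big).\tag{38}$$

For $E>0$ put $\xi=1$. For $E<0$ let $\xi$ be a cutoff equal to $1$ for $\alpha\ge\alpha_0(1-R^{-1/2})$ and to $0$ for $\alpha\le\alpha_0(1-2R^{-1/2})$. By (15), its derivatives produce negligible terms.

On the support of $\xi$ we have $s^2\ge-CR^{-1/2}$. So $|A''|\lesssim M^4\mu^{-2}$ and $|B''|\lesssim M^5\mu^{-3}$ there, and the right side of (38) is $O(hM^5/R)$.

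At $\pi$, the combination $A\hat\phi+Bh\hat\phi'$ advances the angle in (28) by $\sigma s(\pi)$. By (10) and (30), this equals the change of $\vartheta$ from $\eta_k$ to $\eta_k+\sigma$, up to $O(M^2/R)$. Estimate (16) at energy $E+h\sigma$ therefore gives

$$y_{\eta_k+\sigma}=\xi\big(A\hat\phi+Bh\hat\phi'\big)+O(M^5/R).\tag{39}$$

By (10) and (30) again, the remaining $\eta$-dependent phase in $\Psi_k$ is

$$-\Phi_0+2\pi k\eta/b-\eta t={\rm const}-\frac{\sigma^2}{2\kappa}+O(M^3/R),\qquad\eta=\eta_k+\sigma .$$

Insert (39). The term with $B$ is odd in $\sigma$ and drops out. The term with $A$ is a Fresnel integral:

$$\int\chi(\sigma/M)\,e^{-i\sigma^2/2\kappa}\cos\sigma s\,d\sigma=\sqrt{2\pi\kappa}\,e^{-i\pi/4}e^{i\kappa s^2/2}+O(R^{-1/5}).$$

For real $s$ the error is negligible, because the stationary points $\pm\kappa s$ are $O(1)$. For imaginary $s$ on the support of $\xi$, both $\cos\sigma s$ and $e^{i\kappa s^2/2}$ equal $1+O(M^2R^{-1/2})$, which gives the stated error.

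Now use (11), (15) and $2\pi\kappa\cdot s(\pi)/2=\pi b/2$. We obtain

$$\Psi_k(\pm T)=\sqrt{\pi b/2}\;e^{i\theta_k^\pm}\,e^{i\nu f}\phi_{n+k}+O(R^{-1/5}),\tag{40}$$

where $f$ is taken at the energy $E_{n+k}$.

These are the states that appear in (23), with a normalization independent of $k$ and of the sign of $t$. We apply in turn:

1. formula (23), from $\tau=0$ to $t=-T$;
2. the solution (36), with (37) and (40), from $t=-T$ to $t=T$;
3. formula (23) for each level $n+k$, from $t=T$ to $\tau=\pi$.

Since $\sum|J_k|\lesssim1$, the total error is $O(R^{-1/5})$. This proves (4).

For the decreasing half-period, replace (34) by $\Phi=\Phi_0+\sum_{l\ge1}\mathcal T(\eta-lb)$. The resulting solution is the single level $n$ at $\tau=\pi$. At $\tau=0$ its amplitudes are, up to phases, the Fourier coefficients $J_{-k}$ of $e^{-i\Xi}$. Complex conjugation reverses time, and the proof of the theorem is complete. ∎

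### F. The quantum criterion

From here on, $O(\cdot)$ has its ordinary meaning. By (4), the probabilities $P_k$ of the transitions $n\to n+k$ on the increasing half-period satisfy

$$\sum_k|P_k-J_k^2|\le C\Lambda^{-c}.\tag{41}$$

For small $b$, formula (3) gives

$$1-J_0^2\sim2q^{2a}=2\exp\Big(-\frac{\pi a}2\,\frac U{U_\tau}\,\frac K{\sqrt\Lambda}\Big).\tag{42}$$

This is a law of Landau–Zener type, with an exponent three times larger for odd states than for even ones. It is the asymptotic form of $1-P_0$ as long as $q^a\gg\Lambda^{-c}$.

For large $b$, put $x=2\pi/b$. Then

$$\frac{\Xi'(\varphi)}b=\frac x{2\pi}\sum_{m\ge1}\frac{e^{(2-a)mx/2}}{\sinh mx}\cos m\varphi .\tag{43}$$

The coefficients are bounded by $C/m$ and tend to $1/(2\pi m)$. So $\Xi'/b$ tends in $L^2$ to $-\frac1{2\pi}\ln|2\sin(\varphi/2)|$. By Parseval's identity,

$$\sum_kJ_k^2e^{iuk/b}=\frac1{2\pi}\int_0^{2\pi}e^{i\Xi(\varphi+u/b)-i\Xi(\varphi)}d\varphi .$$

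Hence the distribution of $k/b$ tends to that of $k_{\rm cl}/b$ in (6). That distribution has no atoms, so $J_0\to0$.

For every $b$, the law $J_k^2$ has mean zero. By (43), its variance is

$$\sum_kk^2J_k^2=\lambda_a^2\,\frac{b^2}{48},\qquad\lambda_a^2=\frac{6x^2}{\pi^2}\sum_{m\ge1}\frac{e^{(2-a)mx}}{\sinh^2mx}.\tag{44}$$

Thus $\lambda_a$ is the exact factor by which quantum mechanics changes the root-mean-square jump in this limit. Termwise comparison with $\sum m^{-2}$ shows that $\lambda_3<1$ for all $b$. It also gives $\lambda_1^2=1+\frac6{\pi^2}x\ln(1/x)+O(x)$ as $x\to0$. The mixing of odd states is therefore always weaker than classical, while that of even states is stronger for large $b$. Both factors are exponentially small as $b\to0$.

Finally, $J_0^2$ is continuous in $b$. It is less than $1$ for every $b>0$, because $e^{i\Xi}$ is not constant. We arrive at the following criterion.

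**Criterion.** *Let $\Lambda\to\infty$ with $K\ge\Lambda^{1/2-c}$. The probability of leaving the initial level in one passage stays bounded away from zero if and only if*

$$K=O(\sqrt\Lambda),\qquad\text{that is,}\qquad\hbar\omega'=O(\Omega).\tag{45}$$

*This probability tends to $0$ if $K/\sqrt\Lambda\to\infty$, and to $1$ if $K/\sqrt\Lambda\to0$.*

Compare this with [4], where $\lambda^2=\omega'\langle(\Delta I)^2\rangle/U$. For our initial state $\lambda^2\ge2E/U$, and $E$ was bounded below in part B. It follows that $\lambda K\ge\Lambda^{1/4}$ throughout the range of the theorem. Nevertheless, by (4), the state after $j$ periods is within $Cj(q^a+\Lambda^{-c})$ of the initial eigenstate, up to a phase. For $K=\Lambda$, for example, the level survives $o(\Lambda^c)$ periods, although the separatrix is crossed twice in each.

So $\lambda K\ge1$ does not imply mixing, and the region of mixing has an upper border in $K$. The branching points do not by themselves redistribute the populations, since the curves that merge there belong to different symmetry classes. The redistribution comes from the finite rate of passage and is given by (41).

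These results concern strong overlap. They do not locate the lower border near $K\sim1$, and they do not decide the behaviour at infinite times.

## References

1. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
2. G. P. Berman and G. M. Zaslavsky, Phys. Lett. **61A**, 295 (1977); G. P. Berman, G. M. Zaslavsky and A. R. Kolovsky, Phys. Lett. **87A**, 152 (1982).
3. E. V. Shuryak, Sov. Phys. JETP **44**, 1070 (1976); D. Yampolsky, N. L. Harshman, V. Dunjko, Z. Hwang and M. Olshanii, arXiv:2104.12193.
4. A. Ugulava, L. Chotorlishvili and K. Nickoladze, *The overlapping of nonlinear resonances and the problem of quantum chaos*, arXiv (June 2004).
5. L. Chotorlishvili and A. Ugulava, *Quantum chaos and its kinetic stage of evolution*, arXiv:0809.0142.
6. T. H. Koornwinder and R. F. Swarttouw, Trans. Amer. Math. Soc. **333**, 445 (1992).
7. J. R. Cary, P. Rusu and R. T. Skodje, Phys. Rev. Lett. **58**, 292 (1987); J. R. Cary and P. Rusu, Phys. Rev. A **47**, 2496 (1993).
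8. P. Stabel and J. R. Anglin, New J. Phys. **24**, 113052 (2022); arXiv:2611.25299; arXiv:2611.26737.
9. C. Sun and N. A. Sinitsyn, Phys. Rev. A **94**, 033808 (2016).
10. C. Jarzynski, S. Deffner, A. Patra and Y. Subaşı, Phys. Rev. E **95**, 032122 (2017); A. Patra and C. Jarzynski, New J. Phys. **19**, 125009 (2017).
11. A. Fedotov, arXiv:1609.09473.
12. A. V. Timofeev, Sov. Phys. JETP **48**, 656 (1978); A. I. Neishtadt, Sov. J. Plasma Phys. **12**, 568 (1986); J. R. Cary, D. F. Escande and J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986).
13. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6; *NIST Digital Library of Mathematical Functions*, §§5.9, 5.11, 13.4, 13.7, 19.12.
14. M. I. Weinstein and J. B. Keller, SIAM J. Appl. Math. **47**, 941 (1987); Y. Colin de Verdière and B. Parisse, Ann. Inst. H. Poincaré Phys. Théor. **61**, 347 (1994).
15. T. Kato, J. Phys. Soc. Japan **5**, 435 (1950); S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
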